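\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{A Short Proof of Compactness for $\cH$--Holomorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\cH$--holomorphic map solves the Cauchy--Riemann equation in a
symplectization up to a harmonic 1--form. Von Bergmann's compactness
theorem says that a sequence of such maps with bounded energies and
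periods has a subsequence converging to a neck--nodal map.

We give a short proof, for all Morse--Bott stable Hamiltonian
structures. A maximum principle bounds the twists of the necks, and one
first order differential inequality controls the maps on long
cylinders. No compactness theorem or asymptotic analysis for
$J$--holomorphic curves is assumed. Two examples show how the bound on
the periods and the exactness of the limit have to be understood.
\end{abstract}

\section{Introduction}

Holomorphic curves of positive genus generically have too few
deformations to foliate the symplectization of a contact 3--manifold.
Adding a harmonic 1--form to the equation restores the missing
dimensions. This idea underlies the approach to the Weinstein
conjecture in \cite{ACH} and the holomorphic open books of \cite{Ab}.
The harmonic form ranges over a non--compact space, however, and von
Bergmann \cite[Theorem 2.8]{vB} identified a bound on periods as the
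condition that restores compactness. Our purpose is to give a simple
proof of his theorem.

Let $Z$ be a closed manifold of dimension $2d+1$, and write
$S^1=\R/\Z$.

\begin{definition}
A \emph{stable Hamiltonian structure} on $Z$ is a 1--form $\alpha$ and a
closed 2--form $\omega$ with $\alpha\wedge\omega^d>0$ and
$\ker\omega\subset\ker d\alpha$. Let $R\in\ker\omega$ be the vector
field with $\alpha(R)=1$. Its flow $\phi^\tau$ preserves $\alpha$, and
its flow lines are called \emph{characteristics}. The structure is
\emph{Morse--Bott} if, for each $T\in\R$, the set
$Z_T=\{z:\phi^Tz=z\}$ is a closed submanifold with tangent spaces
$\ker(d\phi^T-\mathrm{Id})$.
\end{definition}

This includes the non--degenerate case. Let $\pi_F$ be the projection
to $F=\ker\alpha$ along $R$. Fix a complex structure $J$ on $F$ for
which $\omega(\cdot,J\cdot)$ is a metric, and give $Z$ the metric
$\alpha^2+\omega(\pi_F\cdot,J\pi_F\cdot)$.

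\begin{definition}
Let $(\Sigma,j)$ be a closed Riemann surface of genus $g$, and
$\dot\Sigma$ the complement of $m$ punctures. A map
$v:\dot\Sigma\to Z$ is \emph{$\cH$--holomorphic} if
\begin{equation}\label{eq:H}
 \pi_F\,dv\circ j=J\,\pi_F\,dv,\qquad d(v^*\alpha\circ j)=0,
\end{equation}
and $v^*\alpha\circ j$ has integral zero around each puncture.
\end{definition}

The form $v^*\alpha\circ j$ then defines a class in $H^1(\Sigma;\R)$.
By Hodge theory
\begin{equation}\label{eq:split}
 v^*\alpha=\eta-da\circ j
\end{equation}
for a unique harmonic 1--form $\eta$ on $\Sigma$ and a function $a$ on
$\dot\Sigma$, unique up to a constant. We call $(a,v)$ the
\emph{canonical lift} of $v$ to $\R\times Z$. The energies are
\[
 E_\omega(v)=\int v^*\omega,\qquad
 E_\alpha(v)=\sup_f\int f(a)\,da\circ j\wedge da ,
\]
where $f$ runs over the smooth probability densities on $\R$. Both
integrands are non--negative, and $|v^*d\alpha|\le M\,v^*\omega$ for a
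constant $M$ that depends only on the target.

Compared with $J$--holomorphic maps, the new feature is that $v$ can
drift along $R$ on a long neck. Two observations deal with this. First,
the drift is bounded by the periods of $\eta$, because a flux of total
sum zero cannot cross a cut in one direction only (Lemma
\ref{lem:twist}). Second, the $\omega$--area does not see motion along
$R$. It satisfies an isoperimetric inequality which gives exponential
decay on necks, whatever the drift, and which treats constant loops,
non--degenerate orbits and Morse--Bott families alike (Lemma
\ref{lem:cylinder}).

Besides these we use Deligne--Mumford compactness for closed surfaces,
interior elliptic estimates and Hofer's point selection lemma.
Appendix \ref{app} translates the definition of periods in \cite{vB},
which uses Strebel differentials, into a bound on the class of $\eta$.

\section{Main Result}

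We begin with the earlier work. Compactness for $J$--holomorphic curves
in symplectizations \cite{BEHWZ} rests on Hofer's bubbling analysis
\cite{Ho} and on the study of long cylinders of small area in
\cite{HWZ}. The argument in \cite{vB} removes the drift by composing
with the flow. This makes $J$ depend on the domain, and the results of
\cite{HWZ} are then asserted to extend to that setting. The resulting
lemma is stated for non--degenerate orbits only.

Doicu and Fuchs \cite{DF1,DF2} carry out this extension for
non--degenerate contact 3--manifolds, and also describe the
$\R$--component of the limit. They assume that $\eta$ is bounded in
$L^2$ and that its conformal periods and co--periods on the necks are
bounded. They observe that an $L^2$ bound alone does not control the
drift, and raise this as an objection to \cite{vB}. But an $L^2$ bound
does not control periods along curves that cross a neck either, as the
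form $L^{-1/2}ds$ on $\R/L\Z\times S^1$ shows. We will see that a bound
on all periods suffices.

Deriving decay from an isoperimetric inequality for a local action is
classical \cite[Chapter 4]{MS}. It was used for Morse--Bott ends by Li
and Ruan \cite{LR}, and in gauge invariant form for vortices by Gaio
and Salamon \cite{GS} and Ziltener \cite{Zi}. Lemma \ref{lem:cylinder}
adapts this method. Other proofs of decay at a Morse--Bott puncture are
due to Oh and Wang \cite{OW}, for equation \eqref{eq:H} without drift,
and to Gaddam and Venugopalan \cite{GV}, for holomorphic curves. Our
bubbling argument follows \cite{Ho,BEHWZ}. The reparametrization of
necks and the proof of minimal twist follow \cite{vB}.

We describe degenerating domains as follows.

\begin{definition}
A \emph{model} for a sequence of punctured Riemann surfaces consists of
a compact surface $K$, the \emph{thick part}, and a
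$C^\infty$--convergent sequence of metrics on $K$, equal to $ds^2+dt^2$
in fixed collars of $\partial K$. The $n$--th surface is conformally
identified with the result of attaching flat \emph{cylinders} to all of
$\partial K$, by maps independent of $n$. A cylinder is either a
\emph{neck} $[0,L_n]\times S^1$ with $L_n\to\infty$, or an \emph{end}
$[0,\infty)\times S^1$ at a puncture. The resulting complete metric is
the \emph{cylindrical metric}.
\end{definition}

By the Deligne--Mumford theorem \cite[Section 4]{BEHWZ}, \cite{Hu},
every sequence of closed Riemann surfaces of genus $g\ge2$ has a
subsequence with a model in which each component of $K$ has negative
Euler characteristic. For $g=1$ the flat metrics give a model with $K$
a torus or an annulus, and for $g=0$ we take $K=S^2$. We call these
\emph{Deligne--Mumford models}. Rescaling the necks in the
$s$--direction identifies all surfaces of such a model with one surface
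$\Sigma$.

The next two definitions come from \cite{vB}.

\begin{definition}\label{def:nodal}
A \emph{neck--nodal domain} is a compact surface $\hat\Sigma$ with
disjoint interior annuli $N_i=[-\frac12,\frac12]\times S^1$ and a
complex structure $j$ on
$\Sigma_0=\hat\Sigma\setminus(\partial\hat\Sigma\cup\bigcup N_i)$, such
that collapsing each $N_i$ and each boundary circle to a point gives a
nodal curve. It may carry marked points. A \emph{neck--nodal map} is a
continuous map $v:\hat\Sigma\to Z$ with these properties.
\begin{enumerate}
\item[(i)] It is $\cH$--holomorphic on $\Sigma_0$.
\item[(ii)] On $N_i$ it has the form $x_i(S_is+T_it)$ for a
 characteristic $x_i$.
\item[(iii)] It has \emph{minimal twist}: if $\sum_{i\in I}[N_i]=0$ in
 $H_1(\Sigma;\Z)$, then $0$ is a convex combination of the $S_i$,
 $i\in I$.
\item[(iv)] It is \emph{exact}: $v|_{\Sigma_0}$ has a lift $(a,v)$ such
 that $a$ extends continuously by a constant over each $N_i$ that joins
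 a component of $\Sigma_0$ to itself.
\end{enumerate}
A sequence $(v_n,j_n)$ \emph{converges} to $v$ if the domains, with
marked points added, converge to $\hat\Sigma$ as decorated nodal
surfaces \cite{BEHWZ}, and after reparametrization $(v_n,j_n)\to(v,j)$
in $C^\infty_{\rm loc}(\Sigma_0)$ and $v_n\to v$ uniformly on
$\hat\Sigma$.
\end{definition}

\begin{definition}\label{def:periods}
Let $\gamma\subset\Sigma$ be a non--separating simple closed curve. Its
\emph{Strebel differential} is the holomorphic quadratic differential
on $(\Sigma,j)$ whose regular horizontal leaves are homotopic to
$\gamma$ and fill a dense cylinder of height one \cite[\S21]{St}. Put
\[
 P_\gamma(v)=\sup_\sigma\Big|\int_\sigma v^*\alpha\Big|,
\]
where $\sigma$ runs over the leaves of this cylinder that miss the
punctures. A sequence $(v_n,j_n)$ has \emph{bounded periods} if, in a
Deligne--Mumford model for the closed surfaces $(\Sigma,j_n)$, there
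are fixed simple closed curves $\gamma_i$ forming a basis of
$H_1(\Sigma;\Z)$ for which the $P_{\gamma_i}(v_n)$ are bounded.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(Z,\alpha,\omega,J)$ be a Morse--Bott stable Hamiltonian
structure. Every sequence of $\cH$--holomorphic maps with fixed $g$ and
$m$, bounded $E_\omega$ and $E_\alpha$, and bounded periods has a
subsequence that converges to a neck--nodal map.
\end{theorem}

Two points of the statement need comment. First, the curves $\gamma_i$
are fixed in a parametrization in which the domains converge. This is
implicit in \cite{vB}, where the proof keeps the basis while assuming
that $j_n$ converges. Without this convention the theorem is false
(Example \ref{ex:marking}). Second, we obtain (iv) by inserting a
component in each neck that joins a component to itself, as the
definitions permit. This cannot be avoided in general (Example
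\ref{ex:exact}).

\section{Bounded Periods and Compactness}

By Proposition \ref{prop:periods}, bounded periods means that the
classes $[\eta_n]$ are bounded in $H^1(\Sigma;\R)$. We use the
hypothesis only in this form. We first bound the twists and the
gradients, then study long cylinders, and finally assemble the limit.

We pass to subsequences without comment. Norms refer to the cylindrical
metric, $E$ bounds both energies, and $C$ denotes constants independent
of $n$.

Locally $v^*\alpha\circ j=d\tilde a$, and $(\tilde a,v)$ is holomorphic
for the $\R$--invariant almost complex structure on $\R\times Z$ that
extends $J$ and maps the unit vector of $\R$ to $R$. Since
$|d\tilde a|\le|dv|$, a bound on $dv$ gives interior bounds on all
derivatives of $v$ \cite[Appendix B]{MS}.

On a cylinder of length $L$ write $v^*\alpha=p\,ds+q\,dt$. The second
equation in \eqref{eq:H} reads $p_s+q_t=0$. The \emph{average twist}
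\begin{equation}\label{eq:flux}
 \tilde S=\int_{S^1}p\,dt=-\int_{\{s\}\times S^1}\eta\circ j
\end{equation}
depends only on the class of the circle in $H_1(\Sigma;\Z)$, and does
so linearly. The \emph{twist} is $S=L\tilde S$. On an end $\tilde S=0$,
and we put $S=0$. The last integral in \eqref{eq:flux} defines twists
for any harmonic form.

\begin{lemma}\label{lem:twist}
In a Deligne--Mumford model, let $\eta_n$ be harmonic 1--forms with
bounded cohomology classes. Then $|\eta_n|$ and the twists of $\eta_n$
are uniformly bounded.
\end{lemma}

\begin{proof}
Represent a basis of $H^1(\Sigma;\R)$ by closed forms that are constant
multiples of $dt$ on each neck. These make sense for every $n$. Write
$\eta_n=\theta_n+df_n$, where $\theta_n$ is a combination of them with
bounded coefficients. In $L^2$, the form $df_n$ is orthogonal to
$\eta_n$ on $\Sigma$ and to $dt$ on each neck. Hence
\[
 \|df_n\|_{L^2(\Sigma)}^2=-\langle\theta_n,df_n\rangle_{L^2(K)}
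 \le C\|df_n\|_{L^2(\Sigma)} .
\]
So $\eta_n$ is bounded in $L^2$ on unit balls, and therefore pointwise.
In particular $f_n$ maps each component of $K$ to an interval of
bounded length.

The twist of a neck is $\int_{S^1}(f_n(L_n,t)-f_n(0,t))\,dt$, so it
suffices to show that $f_n(K)$ is connected. Otherwise
$K=K^-\sqcup K^+$ with $\max_{K^-}f_n<\min_{K^+}f_n$. There is at least
one neck between $K^-$ and $K^+$. Directed towards $K^+$, all these
necks have positive twist. But their circles together bound a
subsurface, so their average twists add up to zero. This is a
contradiction.
\end{proof}

Since $f_n$ is harmonic on the necks, the proof also gives
\begin{equation}\label{eq:osc}
 \osc_\Sigma f_n\le C .
\end{equation}

Two operations refine a model at a sequence of points $z_n$.

\emph{Cutting} moves the $2$--neighbourhood of $z_n$ into the thick
part. If $\dist(z_n,K)$ is bounded, we add to $K$ pieces of fixed
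length of the adjacent cylinders. If it tends to infinity, a band of
fixed length centred at $z_n$ becomes a new component of $K$ and splits
its cylinder in two. The metric is unchanged, and afterwards $z_n$
converges in the interior of $K$.

\emph{Blowing up} applies to such a convergent sequence and to radii
$r_n\to0$. Take smoothly convergent conformal coordinates $\zeta$
centred at $z_n$. The annulus $r_n\le|\zeta|\le1$ becomes a new neck,
and the disc $|\zeta|\le r_n$, rescaled to unit size, becomes a new
component of $K$. For $r_n=0$ we get a new end instead. The new metric
is at least a constant multiple of the old one.

Both operations keep $|\eta_n|$ bounded. They also keep the twists
bounded, because a new cylinder is either part of an old one or has
null--homologous circles.

\begin{lemma}\label{lem:gradient}
If the energies and the classes $[\eta_n]$ are bounded, then the
punctured surfaces have a model in which $|dv_n|$, $|\eta_n|$ and the
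twists are uniformly bounded.
\end{lemma}

\begin{proof}
Start with the model of Lemma \ref{lem:twist}. At each puncture in
turn, cut and blow up with $r_n=0$. It remains to bound $dv_n$.

Consider the holomorphic planes $(a,v):\C\to\R\times Z$ with
\[
 a(0)=0,\qquad |dv(0)|=1,\qquad |dv|\le2,\qquad E_\alpha\le E .
\]
They form a $C^\infty_{\rm loc}$--compact set, on which $E_\omega$ is
lower semicontinuous. If $E_\omega=0$, then $a$ is harmonic and
$|da|=|dv|$. So $a$ is affine and non--constant, which gives
$E_\alpha=\infty$. Hence there is $\hbar>0$ with $E_\omega>\hbar$ for
all these planes.

Suppose that $dv_n$ is unbounded. Hofer's lemma \cite[Section 4.6]{MS}
gives points $z_n$ with $\lambda_n=|dv_n(z_n)|\to\infty$, and radii
$\epsilon_n\to0$ with $\epsilon_n\lambda_n\to\infty$, such that
$|dv_n|\le2\lambda_n$ on the $\epsilon_n$--ball about $z_n$. Cut at
$z_n$. After rescaling by $\lambda_n$ the forms $\eta_n$ tend to zero,
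and $(a_n-a_n(z_n),v_n)$ converges to one of the planes above. So for
some constant $c$ the disc $D_n=\{|\zeta|\le c/\lambda_n\}$ carries
$\omega$--energy more than $\hbar$. Blow up with $r_n=c/\lambda_n$, and
repeat as long as $dv_n$ is unbounded.

In the new metric, and so in all later ones, $dv_n$ is bounded on the
concentric disc of twice the radius of $D_n$. A disc found at a later
step has diameter tending to zero and gradient tending to infinity at
its centre. It is therefore disjoint from $D_n$ for large $n$. Thus the
process stops after at most $E/\hbar$ steps.
\end{proof}

\subsection{Long Cylinders}

The Morse--Bott condition enters only through the following estimate.

\begin{lemma}\label{lem:closing}
A bounded interval contains only finitely many $T$ with
$Z_T\ne\emptyset$. For each $\Lambda$ there is $C$ such that for all
$z\in Z$ and $|\tau|\le\Lambda$ some $T$ satisfies
\[
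 |\tau-T|+\dist(z,Z_T)\le C\dist(\phi^\tau z,z).
\]
\end{lemma}

\begin{proof}
Embed $Z$ in a Euclidean space and put $\Psi(z,\tau)=\phi^\tau z-z$. At
a zero $(z,T)$ we have
$d\Psi(\xi,\tau')=(d\phi^T-\mathrm{Id})\xi+\tau'R$. If this vanishes,
then applying $\alpha$ gives $\tau'=0$. So $\ker d\Psi$ is the tangent
space of $Z_T\times\{T\}$. By Taylor's formula the estimate holds near
this compact submanifold, and $\Psi$ has no other zeros there.
Compactness now gives the finiteness. Away from these neighbourhoods
$|\Psi|$ is bounded below on $Z\times[-\Lambda,\Lambda]$, and we take
$T=0$.
\end{proof}

\begin{lemma}\label{lem:cylinder}
For each $\Lambda$ there are $\varepsilon,\delta,C>0$ with the
following property. Let $v$ solve \eqref{eq:H} on a cylinder of length
$4\le L\le\infty$. Suppose that $|dv|\le\Lambda$ and that every band
$[s,s+1]\times S^1$ has $\omega$--energy at most $\varepsilon$. Put
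$\rho(s)=e^{-\delta\min(s,L-s)}$. Then for some $|T|\le\Lambda+1$,
\begin{equation}\label{eq:decay}
 |dv-(\tilde S\,ds+T\,dt)\otimes R|\le C\rho(s).
\end{equation}
If moreover $|S|\le\Lambda$, which for $L=\infty$ means $\tilde S=0$,
then there is a characteristic $x$ with
\begin{equation}\label{eq:close}
 \dist\big(v(s,t),x(\tilde Ss+Tt)\big)\le C\rho(s),\qquad 0\le t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:decay} for $1\le s\le L-1$, where the
second derivatives of $v$ are bounded. We use twice that a function $h$
on a band, bounded and Lipschitz with given constants, satisfies
\begin{equation}\label{eq:interp}
 \sup|h|\le C\|h\|_{L^2}^{1/2}.
\end{equation}
Below, $\|\cdot\|$ is the $L^2$ norm on $\{s\}\times S^1$. Put
$\ell(s)=\|\pi_Fv_t\|$, so that $\ell^2=\int\omega(v_s,v_t)\,dt$. By
\eqref{eq:interp}, $\ell\le C\varepsilon^{1/4}$ is as small as we wish.

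\emph{Step 1: a nearby cylinder of closed characteristics.} Let
$\vartheta(s,t)=\int_0^tq(s,t')\,dt'$ and $\tau(s)=\vartheta(s,1)$. The
path $t\mapsto\phi^{-\vartheta(s,t)}v(s,t)$ has velocity
$d\phi^{-\vartheta}\pi_Fv_t$, and $|\vartheta|\le\Lambda$ for
$0\le t\le1$. Hence
\[
 \dist\big(v(s,t),\phi^{\vartheta(s,t)}v(s,0)\big)\le C\ell(s),
 \qquad 0\le t\le1 .
\]
Taking $t=1$ and applying Lemma \ref{lem:closing}, we find $T$ with
\begin{equation}\label{eq:T}
 |\tau(s)-T|+\dist(v(s,0),Z_T)\le C\ell(s).
\end{equation}
For small $\varepsilon$ the number $T$ is independent of $s$, since
$\tau$ is continuous and $T$ lies in a finite set. Also the point
$z(s)\in Z_T$ nearest to $v(s,0)$ depends smoothly on $s$. Define
\[
 y(s,t)=\phi^{\vartheta(s,t)+(T-\tau(s))t}z(s).
\]
The exponent increases by $T$ when $t$ increases by $1$, so $y$ is a
smooth map of the cylinder. It satisfies $\dist(v,y)\le C\ell$ and
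$y_t=(q+T-\tau)R$. In particular $y^*\omega=0$.

\emph{Step 2: the directions in $F$.} Let $\Pi$ be the nearest point
projection to $Z$ in a Euclidean space containing it. Join $y$ to $v$
by $H(r,s,t)=\Pi((1-r)y+rv)$ and put
\[
 A(s)=\int_{[0,1]\times S^1}\omega(H_r,H_t)\,dr\,dt .
\]
We have $|H_r|\le C\ell$. Since $v_t=qR+\pi_Fv_t$, Step 1 gives
$H_t=qR(H)+O(\ell+|\pi_Fv_t|)$. As $R\in\ker\omega$, this bounds $A$.
Stokes' theorem, with $d\omega=0$ and $y^*\omega=0$, computes its
derivative. The result is
\begin{equation}\label{eq:A}
 |A|\le C\ell^2,\qquad A'=\ell^2 .
\end{equation}

\emph{Step 3: the direction of $R$.} Define $b(s,t)$ by
$b_t=\tilde S-p$ and $\int b\,dt=0$. Then $|b|\le2\Lambda$, and
$p_s+q_t=0$ gives $b_s=q-\tau$. Put
$B(s)=\int bq\,dt=\int b(q-\tau)\,dt$. We use the Poincar\'e inequality
to bound $B$. To compute $B'$ we substitute
$q_s=p_t+d\alpha(v_s,v_t)$ and integrate by parts in $t$. This gives
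\begin{equation}\label{eq:B}
\begin{gathered}
 |B|\le\|p-\tilde S\|\,\|q-\tau\|,\\
 B'=\|q-\tau\|^2+\|p-\tilde S\|^2+\int b\,d\alpha(v_s,v_t)\,dt .
\end{gathered}
\end{equation}
The last integral is at most $2\Lambda M\ell^2$ in absolute value.

\emph{Step 4: decay.} By \eqref{eq:A} and \eqref{eq:B}, the bounded
function $G=B+(2\Lambda M+1)A$ satisfies
\[
 G'\ge\|q-\tau\|^2+\|p-\tilde S\|^2+\ell^2\ge4\delta|G|
\]
for some $\delta>0$ depending only on $\Lambda$ and the target. So both
$e^{4\delta s}G$ and $e^{-4\delta s}G$ are non--decreasing. Comparing
with the two ends of the cylinder gives $|G|\le C\rho^4$. By
\eqref{eq:T}, the integral of the square of the left side of
\eqref{eq:decay} over $[s,s+1]\times S^1$ is at most
$C(G(s+1)-G(s))\le C\rho^4$. Now \eqref{eq:interp} gives
\eqref{eq:decay}.

Finally, if $|S|\le\Lambda$, then $u(s,t)=\phi^{-\tilde Ss-Tt}v(s,t)$,
$0\le t\le1$, involves only bounded flow times. So $|du|\le C\rho$ by
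\eqref{eq:decay}. Integrating gives \eqref{eq:close} with
$x(0)=u(L/2,0)$, or with $x(0)=\lim_{s\to\infty}u(s,0)$ if $L=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take the model of Lemma \ref{lem:gradient}, with all bounds at most
$\Lambda$, and let $\varepsilon$ be given by Lemma \ref{lem:cylinder}.
In the cylinders choose a maximal family of disjoint bands
$[s,s+1]\times S^1$ of $\omega$--energy more than $\varepsilon$. It has
at most $E/\varepsilon$ members, and we cut at each of them. Then cut
in the middle of every neck that joins a component of $K$ to itself.
Cutting preserves the bound $\Lambda$, so Lemma \ref{lem:cylinder} now
applies to every cylinder.

Let $\Sigma_0$ be $K$, with its limiting conformal structure and a
half--infinite cylinder attached to each boundary circle. The gradient
bound gives $v_n\to v$ in $C^\infty_{\rm loc}(\Sigma_0)$, where $v$
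solves \eqref{eq:H}. Since the twists are bounded, all average twists
tend to zero. So $v^*\alpha\circ j$ has integral zero around the
punctures of $\Sigma_0$, which proves (i). No neck joins a component to
itself, so the canonical lifts of the components give (iv).

Consider a neck. Its data in \eqref{eq:close} converge, say $S_n\to S$,
$T_n\to T$ and $x_n\to x$. Therefore
\begin{equation}\label{eq:limit}
 \dist\big(v_n(s,t),x(Ss/L_n+Tt)\big)
 \le Ce^{-\delta\min(s,L_n-s)}+o(1)
\end{equation}
uniformly. In particular, on the two half--infinite cylinders that
replace the neck, $v$ converges exponentially to the loops $x(Tt)$ and
$x(S+Tt)$.

Choose increasing diffeomorphisms $\chi_n:[0,L_n]\to[-1,1]$ with
\[
 \chi_n(s)=\begin{cases}
 -\frac12(1+e^{-s}), & s\le\sqrt{L_n},\\
 \frac12(1+e^{s-L_n}), & s\ge L_n-\sqrt{L_n},\\
 s/L_n-\frac12+o(1) & \text{in between.}
 \end{cases}
\]
The first two formulas identify the half--infinite cylinders with
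$[-1,-\frac12)\times S^1$ and $(\frac12,1]\times S^1$. On
$N=[-\frac12,\frac12]\times S^1$ set $v(r,t)=x(S(r+\frac12)+Tt)$. This
extends $v$ continuously and proves (ii).

We claim that $\dist(v_n(s,t),v(\chi_n(s),t))\to0$ uniformly. Fix $k$.
Where $\min(s,L_n-s)\le k$, this follows from the local convergence.
Elsewhere both points are within $Ce^{-\delta k}+o(1)$ of
$x(Ss/L_n+Tt)$. Letting $k\to\infty$ proves the claim. The ends are
treated in the same way, with $S=0$ and a fixed identification of
$[0,\infty)$ with $[0,1)$.

This defines $\hat\Sigma$ and $v$, and proves the convergence of the
maps. Mark three points in each component of $K$. The domains then
converge to $\hat\Sigma$ as decorated nodal surfaces, since the
structures on $K$ converge, the lengths diverge, and the attaching maps
are fixed.

Finally let $\sum_{i\in I}[N_i]=0$. By \eqref{eq:flux}, the twists and
lengths of these necks satisfy $\sum_{i\in I}S_{i,n}/L_{i,n}=0$.
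Dividing by $\sum_{i\in I}1/L_{i,n}$ exhibits $0$ as a convex
combination of the $S_{i,n}$. In the limit we get (iii). \qed

\section{Two Examples}

Both examples take place in $Z=S^1\times S^2$, where $\alpha$ is the
length form of $S^1$ and $\omega$ is an area form of $S^2$. Fix a
characteristic $x$. It has period one.

The first example shows that the basis in Definition \ref{def:periods}
must be tied to the convergence of the domains.

\begin{example}\label{ex:marking}
On the square torus let $v_n(s,t)=x(s+nt)$. Both energies vanish. The
periods along the directions $(1,0)$ and $(-n,1)$ are $1$ and $0$, and
pulling back by linear diffeomorphisms makes these two curves
independent of $n$. Yet no subsequence converges. Any limit domain has
the square torus as a component, and $|dv_n|\to\infty$ everywhere on
it.
\end{example}

Now suppose we omit the cuts in the necks that join a component to
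itself. The proof still gives (i)--(iii), and it gives part of (iv). On
such a neck the bounded harmonic form $\eta_n$ equals
$\tilde S_n\,ds+T_n'\,dt+O(\rho)$ by Fourier expansion, if we take
$\delta\le2\pi$. So $da_n=(T_n-T_n')\,ds+O(\rho)$ by \eqref{eq:decay}.
The oscillation of $a_n$ on a component of $K$ is bounded, which forces
$T_n-T_n'=O(1/L_n)$. Hence the limit of the canonical lifts has finite
limits on the two sides of the neck. These need not agree.

\begin{example}\label{ex:exact}
For small $\kappa>0$ put
\[
 \Theta(z)=\prod_{k\ge0}(1-\kappa^kz)(1-\kappa^{k+1}/z),\qquad
 U(z)=\Theta(z/2)/\Theta(z).
\]
Since $\Theta(\kappa z)=-\Theta(z)/z$, we have $U(\kappa z)=2U(z)$. So
$v=x(\frac1{2\pi}\arg U)$ is $\cH$--holomorphic on the torus
$\C^*/\kappa^{\Z}$, punctured at $1$ and $2$. With
$\nu=\log2/\log\kappa$,
\[
 a=\tfrac1{2\pi}(\log|U|-\nu\log|z|),\qquad
 \eta=\tfrac{\nu}{2\pi}\,d\arg z .
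\]
Here $E_\omega=0$ and $E_\alpha=1$, and the periods of $\eta$ tend to
zero with $\kappa$. The domains converge to a sphere with a node
joining $0$ to $\infty$, and $U\to U_0=(1-z/2)/(1-z)$. Up to a
constant, $\frac1{2\pi}\log|U_0|$ is the only lift of the limit that is
bounded near the node and whose harmonic form is smooth at $1$ and $2$.
As $U_0(0)=1$ and $U_0(\infty)=\frac12$, the limit on this domain is
not exact.
\end{example}

\appendix

\section{Periods along Strebel Leaves}\label{app}

Here we compare Definition \ref{def:periods} with the periods of
$\eta$. The corresponding step in \cite[Lemma 3.1]{vB} cancels
integrals over the two sides of the critical graph, which requires the
differential to be a global square. We argue differently.

Fix a Deligne--Mumford model and a non--separating simple closed curve
$\gamma$, with Strebel differentials $\Phi_n$. The height in the
Strebel cylinder defines a Lipschitz map $h_n:\Sigma\to S^1$, and the
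class of $dh_n$ is dual to $\gamma$. Write $dh_n=\xi_n+dw_n$ with
$\xi_n$ harmonic.

\begin{lemma}\label{lem:height}
The oscillation of $w_n$ is bounded.
\end{lemma}

\begin{proof}
For $g=1$ the form $dh_n$ is harmonic, so let $g\ge2$. Let $\cT$ be the
tree, with edges of length one, dual to the lifts of $\gamma$ to the
universal cover $\tilde\Sigma$. A non--trivial element of
$\pi_1(\Sigma)$ preserves at most one lift, so it fixes at most one
edge. Collapsing the lifted leaves gives an equivariant map
$u_n:\tilde\Sigma\to\cT$ with energy density $|\Phi_n|$. We use the
Dirichlet principle \cite{Wo}: $u_n$ minimizes the energy over $\Sigma$
among equivariant Lipschitz maps to $\cT$.

Choose one such map $u$ that has the form $u(s,t)=c(kt)$ on each lifted
neck. Here $k\ge0$ is the translation length of the deck transformation
$t\mapsto t+1$, and $c$ is its axis at unit speed, or a fixed point if
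$k=0$. This is possible because $\cT$ is contractible, and $u$ makes
sense for every $n$. We show that the function $D_n=\dist(u_n,u)$ on
$\Sigma$ is bounded.

Each circle of a neck contributes at least $k^2$ to the energy of
$u_n$, and exactly $k^2$ to that of $u$. So on the $1$--neighbourhood
of $K$ the energy of $u_n$ is at most that of $u$, which is bounded.
Since $\Phi_n$ is holomorphic, $|du_n|\le C$ on $K$.

The components of $K$ are incompressible and have negative Euler
characteristic. So through each $z\in K$ pass two loops in $K$ of
bounded length that do not commute in $\pi_1(\Sigma)$. They move both
$u_n(\tilde z)$ and $u(\tilde z)$ by at most $C$, where $\tilde z$ is a
lift of $z$. Suppose the segment between these two points is long
compared with $C$. Away from its endpoints, each loop then acts on the
segment as a translation by at most $C$. So the commutator fixes two
edges, which is impossible. Hence $D_n\le C$ on $K$.

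Near a point of a neck where $\Phi_n\ne0$, each of $u_n$ and $u$ is a
harmonic function followed by a geodesic of $\cT$. The distance between
points on two geodesics is a convex function of the two parameters. So
$D_n$ is subharmonic on the neck away from finitely many points, and by
continuity on the whole neck. The maximum principle gives $D_n\le C$ on
$\Sigma$.

Let $I:\cT\to\R$ increase with slope one along each edge, in the
direction given by the co--orientation of $\gamma$. Then
$d(I\circ u_n)=dh_n$, and $I\circ u_n-I\circ u$ is a function on
$\Sigma$ bounded by $D_n$. On the necks $I\circ u$ depends only on $t$.
Hence $d(I\circ u)$ differs by the differential of a fixed bounded
function from the form $\theta$ that represents $[\xi_n]$ in the proof
of Lemma \ref{lem:twist}. Applying \eqref{eq:osc} to $\xi_n$ finishes
the proof.
\end{proof}

\begin{proposition}\label{prop:periods}
If the energies of $v_n$ are bounded, then
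$P_\gamma(v_n)-|\int_\gamma\eta_n|$ is bounded.
\end{proposition}

\begin{proof}
Fix $n$ and drop it from the notation. On an end $dv$ is bounded, since
otherwise the rescaling in Lemma \ref{lem:gradient} would give
infinitely many disjoint discs of energy more than $\hbar$. So Lemma
\ref{lem:cylinder} applies far out on the end. As $\eta$ is smooth at
the puncture, $da=T\,ds+O(e^{-\delta s})$ for some $\delta>0$. Testing
$E_\alpha$ with densities supported far out gives $|T|\le E$.

Put $\beta=da\circ j$. As a current on $\Sigma$, $d\beta$ consists of
$-v^*d\alpha$ and a point mass $\pm T$ at each puncture. Its total mass
is at most $\mu=(M+m)E$. By Stokes' theorem, the integrals of $\beta$
over any two leaves differ by at most $\mu$. Up to sign, their average
is
\[
 \int_\Sigma\beta\wedge dh
 =\int_\Sigma\beta\wedge\xi+\int_\Sigma\beta\wedge dw .
\]
The first term on the right vanishes, because
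$\beta\wedge\xi=-d(a\,\xi\circ j)$ and the singularities of $a$ are at
most logarithmic. The second is at most $\mu\osc w$ in absolute value.
By Lemma \ref{lem:height}, $\int_\sigma\beta$ is therefore bounded
independently of the leaf $\sigma$ and of $n$. The claim follows from
$\int_\sigma v^*\alpha=\int_\gamma\eta-\int_\sigma\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} C.~Abbas, \emph{Holomorphic open book decompositions},
Duke Math. J. 158 (2011), 29--82.

\bibitem{ACH} C.~Abbas, K.~Cieliebak and H.~Hofer, \emph{The Weinstein
conjecture for planar contact structures in dimension three}, Comment.
Math. Helv. 80 (2005), 771--793.

\bibitem{vB} J.~von Bergmann, \emph{Compactness results for
$\cH$--holomorphic maps}, arXiv:0904.1603.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and
E.~Zehnder, \emph{Compactness results in symplectic field theory},
Geom. Topol. 7 (2003), 799--888.

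\bibitem{DF1} A.~Doicu and U.~Fuchs, \emph{Asymptotic behaviour for
$\cH$--holomorphic cylinders of small area}, arXiv:1802.05573.

\bibitem{DF2} A.~Doicu and U.~Fuchs, \emph{A compactness result for
$\cH$--holomorphic curves in symplectizations}, arXiv:1802.08991.

\bibitem{GV} M.~Gaddam and S.~Venugopalan, \emph{Removal of
singularities in Morse--Bott symplectizations}, arXiv:2509.17772.

\bibitem{GS} A.~R.~Gaio and D.~Salamon, \emph{Gromov--Witten invariants
of symplectic quotients and adiabatic limits}, J. Symplectic Geom. 3
(2005), 55--159.

\bibitem{Ho} H.~Hofer, \emph{Pseudoholomorphic curves in
symplectizations with applications to the Weinstein conjecture in
dimension three}, Invent. Math. 114 (1993), 515--563.

\bibitem{HWZ} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Finite energy
cylinders of small area}, Ergodic Theory Dynam. Systems 22 (2002),
1451--1486.

\bibitem{Hu} C.~Hummel, \emph{Gromov's compactness theorem for
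pseudo-holomorphic curves}, Progress in Mathematics 151, Birkh\"auser,
1997.

\bibitem{LR} A.-M.~Li and Y.~Ruan, \emph{Symplectic surgery and
Gromov--Witten invariants of Calabi--Yau 3--folds}, Invent. Math. 145
(2001), 151--218.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$--holomorphic curves
and symplectic topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem{OW} Y.-G.~Oh and R.~Wang, \emph{Analysis of contact
Cauchy--Riemann maps II: canonical neighborhoods and exponential
convergence for the Morse--Bott case}, arXiv:1311.6196.

\bibitem{St} K.~Strebel, \emph{Quadratic differentials}, Springer,
1984.

\bibitem{Wo} M.~Wolf, \emph{On realizing measured foliations via
quadratic differentials of harmonic maps to $\R$--trees}, J. Anal.
Math. 68 (1996), 107--120.

\bibitem{Zi} F.~Ziltener, \emph{The invariant symplectic action and
decay for vortices}, J. Symplectic Geom. 7 (2009), 357--376.

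\end{thebibliography}

\end{document}
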